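\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sC}{\widetilde{\mathbb{C}}}
\newcommand{\sH}{\widetilde{\mathbb{H}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ox}{\otimes}
\newcommand{\ds}{\dotplus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vb}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
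\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Three constructions of the magic square]{A short proof that three
constructions of the magic square agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barton and Sudbery showed that the Tits, Vinberg and triality
constructions of the magic square give isomorphic Lie algebras. We give a
short proof which does not assume that any of the three is a Lie algebra
and does not expand the Jacobi identity. The two symmetrical
constructions are first identified as anticommutative algebras. Each
displays some elements which act as derivations, and together these
elements generate the algebra; this proves the Jacobi identity. Its
quaternionic case then supplies the matrix identities needed for the
comparison with Tits's construction. The matrix models of the first three
rows of the square follow.
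\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tits \cite{Tits66} attached a Lie algebra $L_3(\K_1,\K_2)$ to any two
composition algebras, using the first directly and the second through its
Jordan algebra $H_3(\K_2)$ of hermitian $3\times3$ matrices. The resulting
magic square contains $F_4$, $E_6$, $E_7$ and $E_8$, and it is symmetric
although its definition is not. The main theorem of Barton and Sudbery
\cite[Theorems 4.3 and 4.4]{BS} accounts for this. It identifies
$L_3(\K_1,\K_2)$ with two algebras in which $\K_1$ and $\K_2$ play the same
part: Vinberg's algebra \cite{Vinberg}, made from antihermitian matrices
over $\K_1\ox\K_2$, and the algebra
\[
 \Tri\K_1\oplus\Tri\K_2\ds3\,\K_1\ox\K_2
\]
made from trialities. The purpose of this paper is to give a simpler proof
of that theorem.

The proof in \cite{BS} rests on three calculations. These are Tits's
verification of the Jacobi identity, which uses the Jordan identity and a
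cubic identity in $H_3(\K_2)$; an appendix of identities for octonionic
matrices, checked entry by entry; and a comparison of fifteen kinds of
bracket, whose details are not printed there.

Other treatments of the triality construction are given in
\cite{AF,LM,Elduque}. Its Jacobi identity has been proved more recently by
Evans \cite{Evans} using symmetric pairs, by Kollross \cite{Kollross} for
$E_8$ using the action of $\mathrm{Spin}(8)\times\mathrm{Spin}(8)$, and by
Holland and Sparling \cite{HS} using diagrams. A direct proof has to deal
with three kinds of triple in $3\,\K_1\ox\K_2$, according as the triple
meets one, two or three of the summands, and after that the isomorphism
with Tits's algebra is still to be found. For this isomorphism see also
the survey \cite[\S4]{Survey}, and Elduque and Okubo \cite{EO}, who start
from Tits's Lie algebra and recover $\K_1\ox\K_2$ from an action of $S_4$.
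Wilson, Dray and Manogue \cite{WDM} combine matrices with triality to
construct $E_8$; their method requires a proof that a space of operators
is closed under commutation.

We avoid the three calculations of \cite{BS} by changing the order of the
argument. We first identify the two symmetrical constructions, before
either is known to be a Lie algebra. This takes two short lemmas about a
single composition algebra, and these contain all the work with
associators. Trialities act as derivations in one model, real antisymmetric
matrices do so in the other, and the two sets generate the algebra. So the
Jacobi identity holds, and none of the three kinds of triple has to be
examined. Finally we put $\K_1=\HH$ and read off the required identities
in $H_3(\K_2)$ as cases of the Jacobi identity.

Several ingredients are borrowed, although all are proved here. The
decompositions of the vector spaces, the parametrisation of $\Tri\K$ in
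Lemma~\ref{lem:rho}, the cancellation behind \eqref{rule} and the
computation \eqref{VT2} occur in \cite{BS}. The use of idempotents to find
the derivations of $H_3(\K)$ is classical. The idea of extracting a Jordan
algebra from a Lie algebra containing a three-dimensional simple subalgebra
is due to Tits \cite{Tits62}, and it is folklore that the Jacobi identity
need only be established for a set of generators. What we have not found
in earlier work is the use of the two models together to obtain such a
set, and the shortening of the whole proof which results.

Section~\ref{sec:notation} lists the facts about composition algebras that
we take as known. Section~\ref{sec:three} defines the three constructions
and states the theorem, which is proved in Sections~\ref{sec:sym}
and~\ref{sec:Tits}. In Section~\ref{sec:rows} we deduce the matrix models
of the rows.

\section{Composition algebras: Notation}\label{sec:notation}

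As in \cite{BS}, algebras are real, $\ds$ is the direct sum of vector
spaces, $\oplus$ is the direct sum of commuting subalgebras, and $3U$ means
$U\ds U\ds U$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$,
while $r$ and $s$ are unrestricted indices.

A \emph{composition algebra} $\K$ is an algebra with identity carrying a
non-degenerate multiplicative quadratic form $\ip xx$, which need not be
definite. We write $\K'$ for the orthogonal complement of $1$, $L_x$ and
$R_x$ for left and right multiplication by $x$, $[x,y]=xy-yx$ and
$[x,y,z]=(xy)z-x(yz)$. We use the following textbook facts
(\cite[Ch.~III]{Schafer}, \cite[Ch.~1]{SV}). Conjugation satisfies
$\overline{xy}=\bar y\bar x$, and
\begin{gather}
 \ip xy=\Re(x\bar y)=\Re(\bar xy),\qquad
 \ip{xy}z=\ip y{\bar xz}=\ip x{z\bar y},\label{adjoint}\\
 (y\bar x)z+(y\bar z)x=2\ip xz\,y=z(\bar xy)+x(\bar zy).\label{cliff}
\end{gather}
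The associator $[x,y,z]$ is alternating, and changes sign when an argument
is conjugated. The map
\begin{equation}\label{Dxy}
 D_{x,y}z=[[x,y],z]-3[x,y,z]
\end{equation}
is a derivation of $\K$. It is antisymmetric in $x$ and $y$, and
$D_{1,y}=0$.

If $D$ is a derivation and $a\in\K'$, then $a^2$ is real, so
\[
 0=a(Da)+(Da)a=2\Re(Da)\,a-2\ip a{Da}.
\]
Hence $\Der\K\subseteq\so(\K')$. In particular, derivations are skew and
commute with conjugation.

For an algebra $\A$ with a conjugation, $M_n(\A)$, $H_n(\A)$ and $A_n(\A)$
are the spaces of all, of hermitian and of antihermitian $n\times n$
matrices. A prime on one of these denotes its traceless subspace, and
$X'=X-\frac1n(\tr X)\one$. The conjugate transpose of $X$ is $X^\dagger$.
The matrix units are $e_{rs}$, and we put
\[
 e_r=e_{rr},\qquad X_i(u)=\bar u\,e_{kj}-u\,e_{jk},\qquad
 P_i(u)=\bar u\,e_{kj}+u\,e_{jk}.
\]

\section{Three constructions of the magic square}\label{sec:three}

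Let $\K_1$ and $\K_2$ be composition algebras. Each construction below is a
vector space with an antisymmetric bilinear bracket. The Jacobi identity
is not assumed.

\subsection{The Tits construction}
Let $\J=H_3(\K_2)$, with product $H\cdot K=HK+KH$, multiplication maps
$L_HK=H\cdot K$ and inner product
$\ip HK=\frac12\tr(H\cdot K)=\Re\tr(HK)$. Then
\[
 L_3(\K_1,\K_2)=\Der\K_1\oplus\Der\J\ds\K_1'\ox\J'.
\]
The Lie algebra $\Der\K_1\oplus\Der\J$ is a subalgebra, its brackets with
$\K_1'\ox\J'$ are given by its action on the two factors, and
\begin{equation}\label{Tits}
 [a\ox H,b\ox K]=\tfrac13\ip HK D_{a,b}-\ip ab[L_H,L_K]
   +\tfrac12[a,b]\ox(H\cdot K)'.
\end{equation}
The definition presupposes that $[L_H,L_K]\in\Der\J$ and that derivations
preserve $\J'$. Both facts will come out of the proof.

\subsection{The Vinberg construction}
Let $\A=\K_1\ox\K_2$, with product and conjugation taken factor by factor,
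and regard $\K_1$ and $\K_2$ as subalgebras. Extend \eqref{Dxy} bilinearly
to $\A$ by\footnote{The coefficients are printed in \cite{BS} as $\ip qv$
and $\ip pu$. With the transposed indices in \eqref{Vin} they have to be
read as here, so that in the associative case the second term of the
bracket restores the trace removed from the first.}
\begin{equation}\label{Dtensor}
 D_{p\ox q,\,u\ox v}=\Re(qv)\,D_{p,u}+\Re(pu)\,D_{q,v}
 \;\in\Der\K_1\oplus\Der\K_2 .
\end{equation}
For $n\times n$ matrices $X$ and $Y$ put
\begin{equation}\label{Vin}
 \vb XY=(XY-YX)'+\tfrac1nD(X,Y),\qquad
 D(X,Y)=\sum_{r,s}D_{x_{rs},y_{sr}}.
\end{equation}
Vinberg's algebra is
\[
 V_3(\K_1,\K_2)=\Der\K_1\oplus\Der\K_2\ds A_3'(\A).
\]
The derivations form a subalgebra and act on matrices entry by entry, and
the bracket of two matrices is $[X,Y]=\vb XY$. We abbreviate
$V_3(\R,\K)=\Der\K\ds A_3'(\K)$ to $V(\K)$. Both $V(\K_1)$ and $V(\K_2)$
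are subalgebras of $V_3(\K_1,\K_2)$.

\subsection{The triality construction}
Write $x\bullet y=\overline{xy}$. The Lie algebra $\Tri\K$ consists of the
triples $T=(T_1,T_2,T_3)$ of elements of $\so(\K)$ such that
\begin{equation}\label{tri}
 T_k(x\bullet y)=(T_ix)\bullet y+x\bullet(T_jy).
\end{equation}
This says that $T$ leaves the form $\ip{x\bullet y}z$ invariant. The form
is cyclically symmetric by \eqref{adjoint}, so the three choices of
$(i,j,k)$ give the same condition. For $x,y\in\K$ let $T^i_{x,y}$ be the
triple whose $i$th, $j$th and $k$th components send $z$ respectively to
\begin{equation}\label{Txy}
\begin{gathered}
 4\ip xz\,y-4\ip yz\,x,\\
 (x\bullet z)\bullet y-(y\bullet z)\bullet x=\bar y(xz)-\bar x(yz),\\
 y\bullet(z\bullet x)-x\bullet(z\bullet y)=(zx)\bar y-(zy)\bar x.
\end{gathered}
\end{equation}
Lemma~\ref{lem:T} will show that it lies in $\Tri\K$. (In \cite{BS} our $T$
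is written $(T_1,\overline T_2,\overline T_3)$, and our $T^i_{x,y}$ is
$\theta^{1-i}T_{x,y}$.) Define
\[
 W_3(\K_1,\K_2)=\Tri\K_1\oplus\Tri\K_2\ds F_1(\A)\ds F_2(\A)\ds F_3(\A),
\]
where each $F_i(\A)$ is a copy of $\A$. The trialities form a subalgebra,
and $T\in\Tri\K_\alpha$ acts on $F_i(\A)$ by applying $T_i$ to the factor
$\K_\alpha$. For $u=x_1\ox x_2$ and $v=y_1\ox y_2$,
\begin{align}
 [F_i(u),F_j(v)]&=F_k(u\bullet v),\label{W1}\\
 [F_i(u),F_i(v)]&=\ip{x_2}{y_2}\,T^i_{x_1,y_1}
                 +\ip{x_1}{y_1}\,T^i_{x_2,y_2}.\label{W2}
\end{align}

\begin{theorem}[Barton and Sudbery]\label{thm:main}
For all composition algebras $\K_1$ and $\K_2$, split or not,
$L_3(\K_1,\K_2)$, $V_3(\K_1,\K_2)$ and $W_3(\K_1,\K_2)$ are isomorphic Lie
algebras. In particular $L_3(\K_1,\K_2)\cong L_3(\K_2,\K_1)$.
\end{theorem}

\section{The symmetrical constructions}\label{sec:sym}

In this section we identify $V_3$ with $W_3$ and deduce that both are Lie
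algebras.

\subsection{The triality algebra and diagonal matrices}
Let $\Delta(\K)$ be the subalgebra of $V(\K)$ consisting of the elements
\[
 d=D+\diag(a_1,a_2,a_3),\qquad D\in\Der\K,\quad a_r\in\K',\quad
 a_1+a_2+a_3=0.
\]
By matrix multiplication,
\begin{equation}\label{rho}
 [d,X_i(x)]=X_i(\rho_i(d)x),\qquad\text{where }
 \rho_i(d)=D+L_{a_j}-R_{a_k}.
\end{equation}
Suppose that $X,Y\in A_3'(\K)$ and $XY-YX=\diag(c_1,c_2,c_3)$. Then
\begin{equation}\label{rule}
 \rho_i([X,Y])z=c_jz-zc_k-\sum_{r,s}[x_{rs},y_{sr},z].
\end{equation}
Indeed, removing the trace $t=\sum[x_{rs},y_{sr}]$ contributes
$-\frac13[t,z]$, and by \eqref{Dxy} this cancels the commutators in
$\frac13D(X,Y)z$.

\begin{lemma}\label{lem:rho}
The map $\rho=(\rho_1,\rho_2,\rho_3)$ is an isomorphism of algebras from
$\Delta(\K)$ to $\Tri\K$.
\end{lemma}

\begin{proof}
A derivation $D$ gives the triality $(D,D,D)$. For a diagonal matrix the
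maps $\rho_i$ are skew by \eqref{adjoint}, and the conjugate of \eqref{tri}
reads
\[
 a_j(xy)-(xy)a_i=(a_jx-xa_k)y+x(a_ky-ya_i).
\]
The two sides differ by $[a_1+a_2+a_3,x,y]=0$. So $\rho$ maps into
$\Tri\K$.

Let $T\in\Tri\K$. The elements $t_i=T_i1$ lie in $\K'$, and their sum is
zero by \eqref{tri} with $x=y=1$. Hence the equations $a_j-a_k=t_i$ have
exactly one solution with zero sum, namely $a_i=\frac13(t_k-t_j)$. After
subtracting $\rho(\diag(a_1,a_2,a_3))$ from $T$ we have $T_i1=0$, so each
$T_i$ commutes with conjugation. Now \eqref{tri} with $y=1$ shows that
$T_1=T_2=T_3$, and \eqref{tri} then says that this map is a derivation.
Thus $\rho$ is bijective.

Brackets involving a derivation are preserved because $[D,L_a]=L_{Da}$ and
$[D,R_a]=R_{Da}$. For the others, the alternating property of the
associator gives
\begin{gather*}
 [L_a,L_b]z=[a,b]z-2[a,b,z],\qquad [R_a,R_b]z=-z[a,b]-2[a,b,z],\\
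 [L_a,R_b]z=[R_a,L_b]z=[a,b,z].
\end{gather*}
So $[L_{a_j}-R_{a_k},L_{b_j}-R_{b_k}]$ sends $z$ to
\[
 [a_j,b_j]z-z[a_k,b_k]-[a_j,b_j,z]-[a_k,b_k,z]-[a_j+a_k,b_j+b_k,z].
\]
The last associator equals $[a_i,b_i,z]$, so this is \eqref{rule} for
$X=\diag(a_r)$ and $Y=\diag(b_r)$.
\end{proof}

\begin{lemma}\label{lem:T}
For $x,y\in\K$ we have $\rho([X_i(x),X_i(y)])=T^i_{x,y}$.
\end{lemma}

\begin{proof}
The matrix commutator of $X_i(x)$ and $X_i(y)$ is diagonal, with entries
\begin{equation}\label{cs}
 c_i=0,\qquad c_j=y\bar x-x\bar y,\qquad c_k=\bar yx-\bar xy.
\end{equation}
The sum of associators in \eqref{rule} is $2[x,y,z]$. Hence the $i$th,
$j$th and $k$th components send $z$ to
\[
 c_jz-zc_k-2[x,y,z],\qquad c_kz-2[x,y,z],\qquad -zc_j-2[x,y,z].
\]
The last two agree with \eqref{Txy} on moving the parentheses. For the
first, add the two identities in \eqref{cliff} and antisymmetrise in $x$
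and $y$:
\[
 4\ip xz\,y-4\ip yz\,x=c_jz-zc_k+[y,\bar z,x]-[x,\bar z,y]
 =c_jz-zc_k-2[x,y,z].\qedhere
\]
\end{proof}

\subsection{Comparison of the two constructions}
The elements of $\A$ with $\bar u=-u$ form the subspace $\K_1'\ds\K_2'$.
Separating diagonal from off-diagonal entries therefore gives
\begin{equation}\label{Vdec}
 V_3(\K_1,\K_2)=\Delta(\K_1)\ds\Delta(\K_2)\ds X_1(\A)\ds X_2(\A)\ds X_3(\A).
\end{equation}

\begin{theorem}\label{thm:VW}
The map which is $\rho$ on each $\Delta(\K_\alpha)$ and sends $X_i(u)$ to
$F_i(u)$ is an isomorphism of algebras from $V_3(\K_1,\K_2)$ to
$W_3(\K_1,\K_2)$.
\end{theorem}

\begin{proof}
For $x\in\K_1$ and $y\in\K_2$ we have $xy=yx$ and $D_{x,y}=0$, so
$\Delta(\K_1)$ commutes with $\Delta(\K_2)$. Formula \eqref{rho} holds on
$X_i(\A)$, with $\rho_i(d)$ acting on the appropriate factor. By
Lemma~\ref{lem:rho}, only \eqref{W1} and \eqref{W2} remain.

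For the first there is neither a trace nor a derivation term, and
\[
 [X_i(u),X_j(v)]=uv\,e_{ji}-\overline{uv}\,e_{ij}=X_k(u\bullet v).
\]
For the second, let $u=x_1\ox x_2$ and $v=y_1\ox y_2$. We claim that
\[
 [X_i(u),X_i(v)]=\ip{x_2}{y_2}[X_i(x_1),X_i(y_1)]
                +\ip{x_1}{y_1}[X_i(x_2),X_i(y_2)].
\]
The derivation term on the left is $-\frac13(D_{u,\bar v}+D_{\bar u,v})$,
which splits in this way by \eqref{Dtensor}. As in \eqref{cs}, the non-zero
entries of the matrix commutator are $v\bar u-u\bar v$ and
$\bar vu-\bar uv$. These split in the same way, by the identity
\[
 p_1\ox p_2-\bar p_1\ox\bar p_2
 =(p_1-\bar p_1)\ox\Re p_2+\Re p_1\ox(p_2-\bar p_2)
\]
with $p_\alpha=y_\alpha\bar x_\alpha$ and with
$p_\alpha=\bar y_\alpha x_\alpha$. This proves the claim, and
Lemma~\ref{lem:T} turns it into \eqref{W2}.
\end{proof}

\subsection{The Jacobi identity}
We now have two descriptions of one algebra, and can use the symmetries
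of both.

\begin{theorem}\label{thm:Jacobi}
The algebra $V_3(\K_1,\K_2)\cong W_3(\K_1,\K_2)$ is a Lie algebra.
\end{theorem}

\begin{proof}
Let $N$ be the subspace of elements $X$ for which $\ad X$ is a derivation
of the bracket. We must show that $N$ is the whole algebra. If $X,Y\in N$
then $\ad[X,Y]=[\ad X,\ad Y]$ is a derivation, so $N$ is a subalgebra.

In the triality model, a triality $T$ leaves the inner products and the
products $\bullet$ invariant, and \eqref{Txy} is built from these alone.
Hence
\[
 [T,T^i_{x,y}]=T^i_{T_ix,\,y}+T^i_{x,\,T_iy},
\]
and $\ad T$ satisfies the Leibniz rule on \eqref{W1} and \eqref{W2}. It
does so on the other brackets because the trialities form a Lie algebra of
which each $F_i(\A)$ is a representation. Thus $N$ contains
$\Delta(\K_1)$ and $\Delta(\K_2)$.

In the Vinberg model, let $g\in\mathrm{SO}(3)$ act on matrices by
$X\mapsto gXg^{-1}$ and trivially on derivations. Since $g$ is real, this
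commutes with the action of derivations and preserves matrix products,
traces, and every sum $\sum\beta(x_{rs},y_{sr})$ with $\beta$ bilinear. It
is therefore an automorphism. Its derivative along a real antisymmetric
matrix $B$ is $\ad B$, because $BY-YB$ is traceless, $D(B,Y)=0$, and
derivations annihilate $B$. Thus $N$ contains each $X_i(1)$.

Finally, for $a\in\K_1'$ or $a\in\K_2'$ we have
$[a(e_j-e_i),X_i(u)]=X_i(au)$ by \eqref{rho}. So the subspace
$\{u:X_i(u)\in N\}$ contains $1$ and is stable under left multiplication
by $\K_1$ and $\K_2$. It is therefore $\A$, and $N$ contains every summand
of \eqref{Vdec}.
\end{proof}

\section{The Tits construction and $\Der H_3(\K)$}\label{sec:Tits}

Write $\K=\K_2$ and $\J=H_3(\K)$. Splitting $\K_1$ as $\R\ds\K_1'$ gives
\begin{equation}\label{VTdec}
 V_3(\K_1,\K)=\Der\K_1\oplus V(\K)\ds\K_1'\ox\J',
\end{equation}
with $\Der\K_1$ acting on the factor $\K_1'$. For $f=D+X\in V(\K)$ and
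$H\in\J$ put
\[
 \pi(f)H=DH+XH-HX.
\]
This matrix is hermitian. Its trace is real and is a sum of commutators,
so it is zero. The remaining brackets in \eqref{VTdec} are
\begin{align}
 [f,a\ox H]&=a\ox\pi(f)H,\label{VT1}\\
 [a\ox H,b\ox K]&=\tfrac13\ip HK D_{a,b}-\ip ab\vb HK
   +\tfrac12[a,b]\ox(H\cdot K)'.\label{VT2}
\end{align}
These follow from \eqref{Vin}, since $ab=-\ip ab+\frac12[a,b]$ and, by
\eqref{Dtensor},
\[
 D(X,a\ox H)=0,\qquad D(a\ox H,b\ox K)=\ip HK D_{a,b}-\ip ab D(H,K).
\]

These are Tits's brackets, except that $V(\K)$ stands in place of $\Der\J$
and $\vb HK\in V(\K)$ in place of $[L_H,L_K]$. Neither of these differences
involves $\K_1$. We may therefore remove them by using whichever $\K_1$ is
convenient.

Take $\K_1$ to be the quaternions $\HH$ or the split quaternions $\sH$.
The inner derivations $L_c-R_c$ $(c\in\K_1')$ fill the three-dimensional
space $\so(\K_1')$, so there are no other derivations. Denote $L_c-R_c$ by
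$c\ox\one$; then $D_{a,b}=[a,b]\ox\one$. Now \eqref{VTdec} becomes
$V(\K)\ds\K_1'\ox\J$, and for all $H,K\in\J$ the brackets are \eqref{VT1}
and
\begin{equation}\label{quat}
 [a\ox H,b\ox K]=-\ip ab\vb HK+\tfrac12[a,b]\ox(H\cdot K).
\end{equation}
For traceless $H$ and $K$ this is \eqref{VT2}. For $H=\one$ the right-hand
side is $[a,b]\ox K$, as it should be.

\begin{theorem}\label{thm:Der}
The map $\pi$ is an isomorphism of Lie algebras from $V(\K)$ to $\Der\J$,
and $\pi(\vb HK)=[L_H,L_K]$.
\end{theorem}

\begin{proof}
We work in $V_3(\HH,\K)$, which is a Lie algebra by
Theorem~\ref{thm:Jacobi}. By \eqref{VT1}, $\pi$ is a representation of
$V(\K)$. For the quaternion units $\qi,\qj,\qk$, equation \eqref{quat}
gives
\begin{gather*}
 [\qi\ox H,\qj\ox K]=\qk\ox(H\cdot K),\qquad
 [\qi\ox H,\qk\ox K]=-\qj\ox(H\cdot K),\\
 [\qi\ox H,\qi\ox K]=-\vb HK.
\end{gather*}
Applying $\ad f$ to the first equation shows that $\pi(f)\in\Der\J$. By the
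first two, $\ad(\qi\ox H)\ad(\qi\ox K)$ acts on $\qj\ox\J$ as $-L_HL_K$.
The third then gives $\pi(\vb HK)=[L_H,L_K]$.

It remains to show that $\pi$ is bijective. For $d\in\Delta(\K)$ we have,
as in \eqref{rho},
\begin{equation}\label{piP}
 \pi(d)e_r=0,\qquad \pi(d)P_i(x)=P_i(\rho_i(d)x).
\end{equation}
If $\pi(f)=0$, the matrix part of $f$ commutes with every $e_r$. So
$f\in\Delta(\K)$, and $f=0$ by \eqref{piP} and Lemma~\ref{lem:rho}.

Let $\delta\in\Der\J$. Applying it to $e_r\cdot e_r=2e_r$ gives
$\delta e_r=(\delta e_r)e_r+e_r(\delta e_r)$. Hence the matrix
$X=\sum_r(\delta e_r)e_r$ has zero diagonal and satisfies
\[
 X+X^\dagger=\delta\one=0,\qquad
 Xe_r-e_rX=Xe_r+e_rX^\dagger=\delta e_r .
\]
After subtracting $\pi(X)$ we may suppose that $\delta e_r=0$ for all $r$.
Then $\delta$ preserves $P_i(\K)=\{H:e_j\cdot H=e_k\cdot H=H\}$, so
$\delta P_i(x)=P_i(T_ix)$ for some linear maps $T_i$. Applying $\delta$ to
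\[
 P_i(x)\cdot P_i(y)=2\ip xy(e_j+e_k),\qquad
 P_i(x)\cdot P_j(y)=P_k(x\bullet y)
\]
shows that the $T_i$ are skew and satisfy \eqref{tri}. By
Lemma~\ref{lem:rho} and \eqref{piP}, $\delta=\pi(d)$ for some
$d\in\Delta(\K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\K_1$ be arbitrary again. Apply $\pi$ to the middle summand of
\eqref{VTdec} and the identity to the other two. By Theorem~\ref{thm:Der}
this is a bijection onto $L_3(\K_1,\K_2)$ which carries \eqref{VT1} and
\eqref{VT2} to Tits's brackets. Hence $L_3\cong V_3$.
Theorems~\ref{thm:VW} and~\ref{thm:Jacobi} give the rest.
\end{proof}

The same proof works over any field of characteristic other than $2$
or~$3$, if the derivative in Theorem~\ref{thm:Jacobi} is taken by putting
$g=\one+\varepsilon B$ with $\varepsilon^2=0$.

\section{The rows of the magic square}\label{sec:rows}

The formulae of Section~\ref{sec:Tits} also yield the matrix models of
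\cite[Theorem 5.1]{BS}. For $\J=H_3(\K)$, the structure algebra is the Lie
algebra of operators $\Str\J=\Der\J\ds L(\J)$. Its quotient by the scalars
is $\Str'\J\cong\Der\J\ds L(\J')$. The conformal algebra
$\Con\J=\Str\J\ds2\J$ contains $\Str\J$ as a subalgebra and each copy of
$\J$ as an abelian subalgebra, and for $\delta\in\Der\J$,
\begin{align*}
 [\delta+L_M,(H,K)]&=(\delta H+M\cdot H,\;\delta K-M\cdot K),\\
 [(H,0),(0,K)]&=\tfrac12L_{H\cdot K}+\tfrac12[L_H,L_K].
\end{align*}
Barton and Sudbery denote $\Der\J$, $\Str'\J$ and $\Con\J$ by
$\mathfrak{sa}(3,\K)$, $\mathfrak{sl}(3,\K)$ and $\mathfrak{sp}(6,\K)$.
Let $\sC$ be the split complex numbers, and let $Q_6'(\K)$ be the space of
traceless $6\times6$ matrices with $X^\dagger J+JX=0$, where
$J=\left(\begin{smallmatrix}0&\one\\-\one&0\end{smallmatrix}\right)$.

\begin{theorem}
There are isomorphisms of Lie algebras
\begin{alignat*}{2}
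 L_3(\R,\K)&\cong\Der\J&&\cong\Der\K\ds A_3'(\K),\\
 L_3(\sC,\K)&\cong\Str'\J&&\cong\Der\K\ds M_3'(\K),\\
 L_3(\sH,\K)&\cong\Con\J&&\cong\Der\K\ds Q_6'(\K),
\end{alignat*}
where on the right $\Der\K$ is a subalgebra acting entry by entry, and the
bracket of two matrices is \eqref{Vin} with $n=3$ or $6$.
\end{theorem}

\begin{proof}
We may replace $L_3$ by $V_3$. The first line is Theorem~\ref{thm:Der}.

For the second, $\Der\sC=0$ and $\sC'$ is spanned by an element $a$ with
$\ip aa=-1$, so \eqref{VT2} reads $[a\ox H,a\ox K]=\vb HK$. The two
isomorphisms extend those of the first line by $a\ox H\mapsto L_H$ and
$a\ox H\mapsto H$. For the latter we need $D(X,H)=0$ when $X$ is
antihermitian and $H$ is hermitian. This holds because
$D_{\bar x,\bar y}=D_{x,y}$ gives $D(X,H)=D(X^\dagger,H^\dagger)=-D(X,H)$.

For the third, take $\sH=M_2(\R)$, so that $\Re p=\frac12\tr p$. The
assignments $f\mapsto\pi(f)$ and
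\[
 (e_{11}-e_{22})\ox H\mapsto L_H,\qquad e_{12}\ox H\mapsto(H,0),\qquad
 e_{21}\ox H\mapsto(0,H)
\]
turn \eqref{VT1} and \eqref{quat} into the defining brackets of $\Con\J$.
Alternatively, read $p\ox Y$ as the $6\times6$ block matrix $(p_{rs}Y)$.
Then
\[
 Q_6'(\K)=1\ox A_3'(\K)\ds\sH'\ox\J .
\]
Taking the traceless part of such a matrix sends $1\ox Y$ to $1\ox Y'$ and
fixes $\sH'\ox\J$. The derivation term in the bracket of the $6\times6$
matrices $p\ox Y$ and $q\ox Z$ is
\[
 \tfrac16\tr(pq)\,D(Y,Z)=\tfrac13\Re(pq)\,D(Y,Z).
\]
So \eqref{Vin} with $n=6$ reproduces \eqref{VT1} and \eqref{quat}.
\end{proof}

\end{document}
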